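\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dist}{dist}

\title[Directional dimension by counting]
{Directional dimension of definable sets\\ by counting points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A theorem of Koike, Loi, Paunescu and Shiota states that the common
direction set of two definable germs keeps its dimension under a
bi-Lipschitz homeomorphism which sends them to definable germs.
We give a short proof, valid over all real closed fields at once.
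Definable choice carries finite sets from one tangent cone to the other,
and counting their points recovers the dimension.
The Lipschitz constant is required to be bounded by an integer, which is
automatic over an Archimedean field. We show that without this requirement
the statement is false over the field of Puiseux series.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Let $R$ be a real closed field, and give $R^n$ its $R$-valued Euclidean
norm. We begin with the objects to be compared.

\begin{defn}\label{directionset}
Let $A$ be a set-germ at $0\in R^n$ with $0\in\overline A$. A unit vector
$v\in R^n$ belongs to the {\em direction set} $D(A)$ if for each
$\epsilon>0$ in $R$ there is $x\in A$ with
$$
0<\|x\|<\epsilon,\qquad \Bigl\|\frac{x}{\|x\|}-v\Bigr\|<\epsilon .
$$
The {\em tangent cone} of $A$ is
$LD(A):=\{0\}\cup\{tv \mid v\in D(A),\ t>0\}$.
\end{defn}

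For Archimedean $R$ this is the usual definition by sequences.
Given $L\ge1$ in $R$, we call a map $h$ {\em $L$-bi-Lipschitz} if
$$
L^{-1}\|x-y\|\le\|h(x)-h(y)\|\le L\|x-y\|
$$
throughout its domain. For a germ, this is asked of some representative.

Koike and Paunescu \cite{kp} proved that $\dim(D(A)\cap D(B))$ is a
bi-Lipschitz invariant of pairs of subanalytic germs in $\R^n$. With Loi
and Shiota \cite{klps}, they went on to treat o-minimal structures on real
closed fields. Our purpose is a short proof of the latter result, in the
following form.

\begin{thm}\label{main}
Fix an o-minimal structure on a real closed field $R$. Let
$h:(R^n,0)\to(R^n,0)$ be a germ of homeomorphism, not necessarily
definable, which is $L$-bi-Lipschitz for some $L\in\N$. Let $A$, $B$ be
set-germs with $0\in\overline A\cap\overline B$. If $A$, $B$, $h(A)$ and
$h(B)$ are definable, then
$$
\dim\bigl(D(h(A))\cap D(h(B))\bigr)=\dim\bigl(D(A)\cap D(B)\bigr).
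$$
\end{thm}

In an Archimedean field every constant is bounded by an integer. Thus
Theorem \ref{main} contains the main theorem of \cite{klps}, Theorem 1.5,
in full. (We refer throughout to the arXiv version of that paper.)
For non-Archimedean $R$ it is Theorem 7.1 of \cite{klps}, with the
Lipschitz constants understood to be bounded by an integer.%
\footnote{The maximum norm is used in \cite[\S 7]{klps}. Changing the norm
multiplies $L$ by at most $n$ and moves the direction sets by a radial
projection, so the statement is unaffected.}
No such bound is stated there: the constants are introduced in
\cite[\S 4]{klps} as elements of an Archimedean field $R$, and are not
redefined afterwards. The bound cannot be omitted, however. If arbitrary
elements of $R$ are allowed as constants, Theorem 7.1 of \cite{klps} is
false, as we show in Theorem \ref{counterexample}.

For $R=\R$, the shortest proof we know is that of Sampaio \cite{sampaio},
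which was extended in \cite{kpnotes} from subanalytic sets to a class
including the definable ones. By the Arzel\`a--Ascoli theorem, a sequence
of rescalings $h(tx)/t$ converges to a bi-Lipschitz map between the tangent
cones, and one concludes by invariance of dimension. Over other fields
there may be no limit map, as a variant of \cite[Example 2.1]{klps} shows.

\begin{example}
Let $R$ be the field of real algebraic numbers and put
$e_m=\sum_{k=0}^m1/k!$. Let $h$ be the odd function on $[-1,1]$ with
$h(1/m)=e_m/m$ which is affine on each interval $[1/(m+1),1/m]$.
Its slopes $e_m-m/(m+1)!$ lie in $[1,3]$, so it is $3$-bi-Lipschitz.
But $h(tx)/t$ tends to $ex$ as $t\to0$, and $ex\notin R$ for $x\ne0$.
\end{example}

For $R\ne\R$ we know of no proof other than the one in \cite{klps}. It
goes through sea-tangle neighbourhoods, a \L ojasiewicz inequality, the
sequence selection property, a reduction taken from \cite{kp}, and volume
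estimates. In the non-Archimedean case it also has to construct a notion
of volume.

We keep Sampaio's rescalings, but evaluate them at finitely many points
only, and do not ask them to converge. They serve just to show that a
certain definable set is nonempty. The proof then has two ingredients:

\vspace{2mm}

\qquad (1) Finite subsets of one cone embed in the other;

\qquad (2) Finite subsets of a definable set determine its dimension.

\vspace{2mm}

\noindent It needs no compactness, measure or topological dimension theory,
and no result of \cite{kp}, \cite{klps} or \cite{sampaio}.

The textbook facts that we use are listed in \S\ref{ominimal}.
The counterexample occupies \S\ref{infinite} and is independent of the
rest. We establish (1) in \S\ref{selection} and (2) in \S\ref{packing},
and combine them in \S\ref{proof}.

\section{o-minimal structure}\label{ominimal}

We fix an o-minimal structure on $R$. Limits are taken in the order
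topology of $R$. By $\dim$ we mean the dimension of definable sets, with
$\dim\emptyset=-1$. If $A$ is definable and nonempty, then
$\dist(x,A)=\inf_{a\in A}\|x-a\|$ exists in $R$ and is a definable
$1$-Lipschitz function of $x$. The following facts hold over every real
closed field; see \cite{dries}.

\begin{enumerate}
\item[(O1)] {\em Monotonicity} (Chapter 3, \S 1). A bounded definable map
$(0,\delta)\to R^k$ has a limit in $R^k$ as $t\to0^+$.

\item[(O2)] {\em Definable choice} (Chapter 6, \S 1). If $(W_t)$ is a
definable family of nonempty sets, there is a definable map $w$ with
$w(t)\in W_t$ for all $t$.

\item[(O3)] {\em Uniform finiteness} (Chapter 3, \S 3). In a definable
family of sets, the number of definably connected components is bounded
by an integer.

\item[(O4)] {\em Dimension} (Chapter 4, \S 1). Definable maps do not
increase dimension. The dimension of a finite union is the maximum of the
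dimensions, and that of a nonempty product is their sum. An open box in
$R^n$ has dimension $n$.

\item[(O5)] {\em $C^1$ cells} (Chapter 7, \S 3). Up to a permutation of
coordinates, a definable set of dimension $d\ge1$ contains the graph of a
definable $C^1$ map on a nonempty open subset of $R^d$.
\end{enumerate}

\section{An infinite Lipschitz constant does not always\\
preserve dimension}\label{infinite}

In this section only, $R$ is the real closed field of formal Puiseux
series. Its elements are the series $x=\sum_{q\in\Q}x_q\tau^q$, $x_q\in\R$,
whose exponents are bounded below and have a common denominator. The
variable $\tau$ is a positive infinitesimal. The construction below adapts
Cantor's interleaving of digits.

\begin{thm}\label{counterexample}
Let $L\in R$ be larger than every integer. There is an $L$-bi-Lipschitz
homeomorphism $h$ of $R^3$ which fixes $0$ and maps the plane
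$A=R^2\times\{0\}$ onto a line. In particular $A$ and $h(A)$ are
semialgebraic, $\dim D(A)=1$ and $\dim D(h(A))=0$.
\end{thm}

\begin{proof}
We have $L\ge\tau^{-1/k}$ for some positive integer $k$. Since $R$ is also
the field of Puiseux series in $\tau^{1/k}$, we may assume $L\ge\tau^{-1}$.

For $i=0,1$ define $\sigma_i:\Q\to\Q$ by
$$
\sigma_i(m+s)=m+\frac{s+i}{2}\qquad(m\in\Z,\ 0\le s<1).
$$
These maps are injective, their images partition $\Q$, and they preserve
integer parts. Both they and their inverses preserve the property of having
a common denominator. Hence
$$
g(x,y):=\sum_q x_q\tau^{\sigma_0(q)}+\sum_q y_q\tau^{\sigma_1(q)}
$$
is an additive bijection $R^2\to R$. Consequently
$$
h(x,y,z):=\bigl(g(x,y),\,g^{-1}(z)\bigr)\in R\times R^2
$$
is an additive bijection of $R^3$, and $h(A)=R\times\{(0,0)\}$.

For $u\ne0$ in $R^3$, let $\nu(u)$ be the least exponent occurring in a
coordinate of $u$. It is also the least exponent of $\|u\|$, because
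leading terms do not cancel in a sum of squares. By construction
$\nu(h(u))$ and $\nu(u)$ have the same integer part. So the least exponent
of $\|h(u)\|/\|u\|$ lies strictly between $-1$ and $1$, and
$$
\tau\|u\|<\|h(u)\|<\tau^{-1}\|u\| .
$$
As $h$ is additive, it is $L$-bi-Lipschitz.
\end{proof}

Taking $B=A$, we see that over this field the conclusion of Theorem
\ref{main} fails for each constant $L$ that the theorem does not cover.

\section{Finite Selection Property}\label{selection}

We return to an arbitrary real closed field $R$. The next lemma is well
known over $\R$ (compare \cite[\S 2]{kpnotes}).

\begin{lem}\label{cone}
Let $A\subset R^n$ be definable with $0\in\overline A$. Then $v\in LD(A)$
if and only if $\dist(tv,A)/t\to0$ as $t\to0^+$.
\end{lem}

\begin{proof}
Both conditions hold for $v=0$ and are unchanged by positive scaling of
$v$, so let $\|v\|=1$. The definable function $f(t)=\dist(tv,A)/t$ takes
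values in $[0,1]$. By (O1) it has a limit $\ell$ as $t\to0^+$.

If $v\in D(A)$ and $\epsilon>0$, take $x$ as in Definition
\ref{directionset} and put $t=\|x\|$. Then $t<\epsilon$ and
$f(t)<\epsilon$. Hence $\ell=0$.

If $\ell=0$ and $0<\epsilon<1$, there are $t\in(0,\epsilon)$ and $x\in A$
with $\|x/t-v\|<\epsilon$. Then $\bigl|\|x\|/t-1\bigr|<\epsilon$, so
$0<\|x\|<2\epsilon$ and $\bigl\|x/\|x\|-v\bigr\|<2\epsilon$. Hence
$v\in D(A)$.
\end{proof}

Let $A$, $B$, $h$ and $L$ be as in Theorem \ref{main}, and set
$$
C:=LD(A)\cap LD(B),\qquad C':=LD(h(A))\cap LD(h(B)).
$$
Both sets are definable and contain $0$.

\begin{prop}\label{transfer}
Every finite subset of $C$ admits an $L$-bi-Lipschitz map into $C'$.
\end{prop}

\begin{proof}
Choose definable representatives $A,B,A',B'$ of the germs $A$, $B$, $h(A)$,
$h(B)$. Choose a ball $U$ about $0$ on which $h$ is $L$-bi-Lipschitz and
such that $h(A\cap U)\subset A'$ and $h(B\cap U)\subset B'$. Since
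$0\in\overline A$, we have $\dist(x,A)=\dist(x,A\cap U)$ for $x$ near $0$,
and likewise for $B$. Therefore, for $x$ near $0$,
\begin{equation}\label{dist}
\dist(h(x),A')\le L\dist(x,A),\qquad \dist(h(x),B')\le L\dist(x,B).
\end{equation}

Let $v_1,\dots,v_m\in C$ and put $v_0=0$. For $t>0$, let $W_t$ be the set
of tuples $(w_0,\dots,w_m)$ of points of $R^n$ such that $w_0=0$ and, for
all $i,j$,
\begin{gather}
L^{-1}\|v_i-v_j\|\le\|w_i-w_j\|\le L\|v_i-v_j\|,\label{W1}\\
\dist(tw_i,A')\le L\dist(tv_i,A),\qquad
\dist(tw_i,B')\le L\dist(tv_i,B).\label{W2}
\end{gather}
These conditions do not mention $h$, and the family $(W_t)$ is definable.
For all small $t$ the set $W_t$ is nonempty, since by (\ref{dist}) it
contains the tuple $(h(tv_i)/t)_i$.

By (O2) there is a definable choice $(w_i(t))_i\in W_t$. It is bounded, by
(\ref{W1}) with $j=0$. By (O1), each $w_i(t)$ has a limit $v_i'$ as
$t\to0^+$. The inequalities (\ref{W1}) pass to the limit, so
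$v_i\mapsto v_i'$ is $L$-bi-Lipschitz. By (\ref{W2}) and Lemma \ref{cone},
$$
\frac{\dist(tv_i',A')}{t}\le\|v_i'-w_i(t)\|+L\,\frac{\dist(tv_i,A)}{t}
\longrightarrow0 ,
$$
and the same holds for $B'$. Using Lemma \ref{cone} again, we obtain
$v_i'\in C'$.
\end{proof}

\section{Packing Properties in o-minimal Structures}\label{packing}

\begin{defn}
Let $X\subset R^n$ and let $N$ be a positive integer. The {\em packing
number} $p_X(N)\in\N\cup\{\infty\}$ is the supremum of the cardinalities of
the finite sets $F\subset X$ for which there is $r>0$ in $R$ with
\begin{equation}\label{ratio}
r\le\|x-y\|\le Nr\qquad\text{for all distinct } x,y\in F .
\end{equation}
\end{defn}

The scale $r$ is left free because $X$ may be infinitesimally small. Over
$\R$, the growth exponent of $p_X$ is the Assouad dimension, which is known
to equal $\dim X$ for definable $X$ (see \cite{hm} for a much more general
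result). We prove the two bounds directly over $R$.

\begin{lem}\label{lower}
If $X\subset R^n$ is definable of dimension $d\ge0$, then
$p_X(4nN)\ge N^d$ for every positive integer $N$.
\end{lem}

\begin{proof}
For $d=0$ take a single point. Let $d\ge1$. By (O5) there is a map
$\varphi$ from a neighbourhood of $0\in R^d$ into $X$ whose differential at
$0$ exists and is injective. After a linear change of variables in $R^d$
(Gram--Schmidt), this differential preserves norms. For distinct
$u,u'\in\{1,\dots,N\}^d$ we then have
$$
\lim_{s\to0^+}\frac{\|\varphi(su)-\varphi(su')\|}{s}=\|u-u'\|\in[1,nN].
$$
Fix $s>0$ so small that these finitely many quotients all lie in
$[1/2,2nN]$. The $N^d$ points $\varphi(su)$ have mutual distances between
$r=s/2$ and $4nNr$.
\end{proof}

The upper bound is an estimate of Vitushkin's type. The idea of counting
cubes through the components that lie in their faces is classical; see
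Friedland and Yomdin \cite{fy}.

\begin{lem}\label{upper}
If $X\subset R^n$ is definable of dimension $d\ge0$, there is $c\in\N$ such
that $p_X(N)\le cN^d$ for every positive integer $N$.
\end{lem}

\begin{proof}
By a {\em flat} we mean a subset of $R^n$ obtained by fixing some of the
coordinates, possibly none or all. The flats form finitely many definable
families. By (O3) there is $b\in\N$ such that $X\cap P$ has at most $b$
definably connected components for every flat $P$.

Let $F\subset X$ be a nonempty finite set satisfying (\ref{ratio}). Put
$\rho=r/(3n)$, $M=3nN+1$ and $\mu_i=\min_{x\in F}x_i$. For each $a$ in the
open box $\prod_i(\mu_i-\rho,\mu_i)$, the cube $a+[0,M\rho]^n$ contains
$F$. Divide it into $M^n$ closed {\em small cubes} of side $\rho$. Their
faces span the {\em grid flats}
$$
\{x\in R^n\mid x_i=a_i+j_i\rho\ \text{ for } i\in I\},\qquad
I\subset\{1,\dots,n\},\quad j\in\{0,\dots,M\}^I .
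$$
Such a flat meets $X$ exactly when $\pi_I(a)\in\pi_I(X)-\rho j$, where
$\pi_I:R^n\to R^I$ is the projection. If $|I|>d$, this confines $a$ to a
definable set of dimension at most $d+n-|I|<n$. By (O4) we can fix $a$ in
the box outside these finitely many sets. Then only grid flats with
$|I|\le d$ meet $X$, and there are at most $2^n(M+1)^d$ of them.

For each grid flat $P$, pick one point in each definably connected
component of $X\cap P$. This gives a set $S$ of at most $2^nb(M+1)^d$
points.

\vspace{2mm}

\noindent{\em Claim.} Every small cube $Q$ which meets $X$ contains a point
of $S$.

\vspace{2mm}

Among the closed faces of $Q$ which meet $X$, including $Q$ itself, let $E$
be one of least dimension. Let $P$ be the grid flat spanned by $E$. The
boundary of $E$ in $P$ is a union of faces of smaller dimension, so it
misses $X$. Thus the nonempty definable set $X\cap E$ is open and closed in
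$X\cap P$. It therefore contains a whole component of $X\cap P$, and with
it a point of $S$. This proves the claim.

By the claim, each point of $F$ is within $\sqrt n\,\rho\le r/3$ of a point
of $S$. By (\ref{ratio}), no point of $S$ serves two points of $F$. Hence
$$
\#F\le\#S\le2^nb(3nN+2)^d\le 2^nb(5n)^dN^d. \qedhere
$$
\end{proof}

\section{Proof of Main Theorem}\label{proof}

Let $C$ and $C'$ be the cones of \S\ref{selection}, and let $d$ and $d'$ be
their dimensions. An $L$-bi-Lipschitz map turns distances in $[r,Nr]$ into
distances in $[r/L,LNr]$. Since $L$ is an integer, Proposition
\ref{transfer} gives $p_C(N)\le p_{C'}(L^2N)$. By Lemmas \ref{lower} and
\ref{upper} there is $c\in\N$ such that
$$
N^d\le p_C(4nN)\le p_{C'}(4nL^2N)\le c\,(4nL^2)^{d'}N^{d'}
$$
for every positive integer $N$. Hence $d\le d'$. The same argument applied
to $h^{-1}$ gives $d'\le d$.

Finally, $(v,t)\mapsto tv$ is a definable bijection from
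$(D(A)\cap D(B))\times(0,\infty)$ onto $C\setminus\{0\}$, and similarly for
$C'$. By (O4),
$$
\dim\bigl(D(A)\cap D(B)\bigr)=d-1=d'-1=\dim\bigl(D(h(A))\cap D(h(B))\bigr).
$$
Theorem \ref{main} is proved. \qed

\end{document}
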